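# Sharp asymptotics for the click rate of the classical Muller's ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the classical model of Muller's ratchet, an asexual population of size $N$ accumulates deleterious mutations, each of which lowers fitness by the same amount $s$. We study the Fleming–Viot diffusion of this model for an arbitrary fixed mutation-selection ratio $\theta$. We prove that, as $Ns\to\infty$, the rate of the ratchet is asymptotically equivalent to $\mathcal C(\theta)\,s\sqrt{Ns}\,e^{-NsV(\theta)}$, and that the rescaled clicktimes converge to a Poisson process. Here $V(\theta)$ is a minimal action and $\mathcal C(\theta)$ is given by Fredholm determinants. The main step is a proof that every optimal path to a click is nondegenerate. It rests on a positivity property of the linearised dynamics that holds for all $\theta$.

## 1. Introduction

Without recombination and back mutation, an individual carries at least as many deleterious mutations as its parent. In a finite population the class with the fewest mutations is eventually lost by chance, and it cannot be restored. Such a loss is a *click* of Muller's ratchet [M64]. How often the ratchet clicks has been asked since Haigh's work [H78].

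**From tournament selection to the classical ratchet.** Under *tournament selection*, only the rank of an individual's mutation load matters. For this variant, González Casanova, Smadi and Wakolbinger [GSW23] found the click rate up to logarithmic equivalence. Igelbrink, Smadi and Wakolbinger [ISW25] obtained a Poisson limit with the rate identified up to asymptotic equivalence. Their proof uses that the size of the fittest class is a birth-and-death process.

In the *classical* ratchet, selection compares an individual's load with the population mean. The fittest class then depends on all other classes, and no finite set of classes is autonomous. The asymptotics of its click rate are recorded as open in [ISW25] and [HPW26].

One-dimensional approximations are studied in [EPW09] and [J08]. Neher and Shraiman [NS12] explained that these miss a delay in the response of the mean fitness. They proposed a path integral approximation, whose exponent is a minimal action computed with noise in the fittest class only.

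On the rigorous side, the diffusion model is well posed [PSW12, AP13], clicks in finite time [AP13], and has a quasi-stationary distribution [MPV20]. Heinzel, Pfaffelhuber and Wakolbinger [HPW26] derived small noise expansions on bounded time intervals. Heinzel [He26] proved that the long-run click rate exists.

**Overview of the results.** Theorem 2.3 gives the mean clicktime and the long-run rate of the classical ratchet up to a factor $1+o(1)$, together with the Poisson limit. It holds for every fixed mutation-selection ratio, and the condition on the initial size of the fittest class is the analogue of that in [ISW25].

The general scheme is Laplace's method on path space [FW12, BA88], with the time translation mode treated separately. Prefactor formulas of this kind for irreversible diffusions are derived formally in [BR16, SGG23]. They presuppose regularity or nondegeneracy at the minimisers of the action, which is hard to check when the minimisers are not explicit. Theorem 2.4 proves nondegeneracy for the ratchet, by combining the variation diminishing property of pure birth dynamics [K68] with a Perron–Frobenius argument. We carry out the Laplace method directly, since the diffusion is infinite-dimensional and its noise degenerates where the click occurs.

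## 2. Model and main results

### 2.1. The classical ratchet and its clicktimes

For sequences indexed by $\mathbb N_0$ put $\langle g,y\rangle=\sum_k g_ky_k$, $|y|=\sum_k|y_k|$ and $\|y\|=\sum_k(1+k)|y_k|$. Products of sequences are taken coordinatewise, and $y_{-1}=0$. Let $\kappa_k=k$, so that $M(y)=\langle\kappa,y\rangle$ is the mean load. Let $\mathbb S$ be the set of probability vectors with all exponential moments finite.

**Definition 2.1.** The *classical ratchet* with population size $N$, selection coefficient $s_N$ and mutation rate $m_N$ is the solution of
$$dX_k=\big(s_N(M(X)-k)X_k+m_N(X_{k-1}-X_k)\big)dt+N^{-1/2}d\Xi_k,\qquad k\ge0. \tag{2.1}$$
Here $d\Xi_k=\sum_l(1_{k=l}-X_k)\sqrt{X_l}\,dB_l$, with independent Brownian motions $B_l$. We put $K^\star(t)=\min\{k:X_k(t)>0\}$ and $\tau=\inf\{t:X_0(t)=0\}$.

We use the following known facts about this model.

- For each initial state in $\mathbb S$, (2.1) has a unique weak solution. It is an $\mathbb S$-valued strong Markov process with continuous moments. For $g$ of at most linear growth, $\langle g,\Xi\rangle$ is a local martingale with bracket $\int\operatorname{Var}_X(g)dt$. The process $K^\star$ is nondecreasing, and the dynamics commute with the shift $k\mapsto k+1$ [PSW12, AP13].
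- Almost surely $K^\star(t)/t\to\mathfrak r_N$, where $\mathfrak r_N>0$ is deterministic and does not depend on the initial state [He26, Theorem 1.1]. This is needed only for Theorem 2.3.c.

Throughout we assume
$$m_N/s_N=\theta\in(0,\infty)\ \text{ is fixed},\qquad Ns_N\to\infty. \tag{2.2}$$
Let $\pi$ be the Poisson distribution with mean $\theta$, and let $\pi^+_k=\pi_{k-1}$.

**Definition 2.2.** A *path* is a curve $x$ of probability vectors, with absolutely continuous coordinates and locally bounded $M(x)$, such that
$$\dot x_k=(M(x)-\theta-k+u_k)x_k+\theta x_{k-1},\qquad\langle u,x\rangle=0, \tag{2.3}$$
for a *control* $u$ for which $\ell=\frac12\langle u^2,x\rangle$ is locally integrable. Its *action* is $I(x)=\int\ell\,dt$.

An *escape path* is a path on an interval $(-\infty,T)$, $T\le\infty$, with $x(-\infty)=\pi$, $x_0>0$ and $\inf_t x_0(t)=0$. We write $V=V(\theta)$ for the infimum of the action over escape paths, and call an escape path *optimal* if it attains this infimum.

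With the constant $\mathcal C(\theta)$ defined in (2.7) below, put
$$e_N=\frac{\exp\big(Ns_NV(\theta)\big)}{\mathcal C(\theta)\,s_N\sqrt{Ns_N}}. \tag{2.4}$$

**Theorem 2.3.** *Assume (2.2), and let the initial states in $\mathbb S$ satisfy $NX_0(0)\gg1/s_N$. Then $V(\theta),\mathcal C(\theta)\in(0,\infty)$, and as $N\to\infty$:*

*a)* $\mathbf E[\tau]\sim e_N$.

*b) The processes $(K^\star(e_Nt))_{t\ge0}$ converge in distribution to a rate 1 Poisson counting process.*

*c) The rate of the ratchet satisfies $\mathfrak r_N\sim1/e_N$.*

### 2.2. The optimal paths to a click

Let $x$ be an optimal path with control $u$. Put $\mu=M(x)-\theta$ and $f_k=\mu-k+u_k$. With $\Lambda$ a Poisson process of rate $\theta$, define for $s\le t$
$$(P_{s,t}g)_k=\mathbf E\Big[\exp\Big(\int_s^t(\theta+f_{\Lambda_r}(r))\,dr\Big)g_{\Lambda_t}\,\Big|\,\Lambda_s=k\Big]. \tag{2.5}$$
Thus $\psi(s)=P_{s,t}g$ solves $-\dot\psi_k=f_k\psi_k+\theta\psi_{k+1}$, and $\langle\psi(s),x(s)\rangle$ does not depend on $s$.

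Let $\mathsf H$ be the Hilbert space of functions $\zeta_k(s)$ with $\langle\zeta(s),x(s)\rangle=0$, with inner product $(\zeta,\zeta')=\int\langle\zeta\zeta',x\rangle ds$. Define
$$(\Gamma_tg)(s)=1_{s\le t}\,P_{s,t}\big(g-\langle g,x(t)\rangle\big),\qquad\mathbf a_t=\Gamma_tu(t),\qquad\mathbf b_t=\Gamma_t\big(\kappa-\tfrac12u(t)\big),$$
$$\mathsf T=\mathsf T_x=\int(\mathbf a_t\otimes\mathbf b_t+\mathbf b_t\otimes\mathbf a_t)\,dt. \tag{2.6}$$
We will see that $\mathrm{Id}-\mathsf T$ is the second variation of the action.

**Theorem 2.4.** *Let $\theta>0$.*

*a) Optimal paths exist, and $0<V<\infty$. Each optimal path is defined on $\mathbb R$ and tends to $\pi^+$ as $t\to\infty$. At all times, the sequence $(u_k)_{k\ge1}$ is positive, nonincreasing and convex, and $u_1-2\le u_0<0$.*

*b) For each optimal path, $\mathsf T$ is self-adjoint and of trace class, $\mathsf T\le\mathrm{Id}$, and the eigenvalue $1$ is simple, with eigenvector $\zeta^*=\dot u-\langle\dot u,x\rangle$. Moreover $\dot x_0<0$.*

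*c) Up to time translation there are only finitely many optimal paths.*

Write $\bar y(t)=\int_{t-1}^ty_0(s)ds$, and let $\mathcal O$ be the set of optimal paths normalised by $\bar x(0)=\pi_0/2$. Let $\det'(\mathrm{Id}-\mathsf T)=\prod(1-\lambda_i)$, where the product runs over the eigenvalues $\lambda_i\ne1$ of $\mathsf T$. The constant in (2.4) is
$$\mathcal C(\theta)=\sum_{x\in\mathcal O}\mathcal C_x,\qquad\mathcal C_x=\left(\frac{\int\operatorname{Var}_{x(t)}(\dot u(t))\,dt}{2\pi\,\det'(\mathrm{Id}-\mathsf T_x)}\right)^{1/2}. \tag{2.7}$$
In the factor $2\pi$, the letter $\pi$ has its usual meaning.

**Remark 2.5.** a) For a fixed mutation-selection ratio, the mean clicktime in [ISW25] also has a prefactor of order $s_N^{-1}(Ns_N)^{-1/2}$. So do the one-dimensional approximations of the classical ratchet, see [NS12, eq. (24)].

b) The constants $V$ and $\mathcal C$ are determined by a deterministic variational problem, and we do not have closed forms for them. We neither prove nor need that $\mathcal O$ has only one element. The theorems do not cover $\theta\to\infty$.

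## 3. Proof of Theorem 2.4

From now on time is measured in units of $1/s_N$, and $\varepsilon=1/(Ns_N)$. With $(Ay)_k=-ky_k+\theta y_{k-1}$, equation (2.1) becomes
$$dX=b(X)dt+\sqrt\varepsilon\,d\Xi,\qquad b(y)=Ay+(M(y)-\theta)y.$$
Constants $c,C>0$ may change from line to line and never depend on $\varepsilon$.

### 3.1. Compactness properties of the action

A direct calculation gives
$$(e^{tA^{\mathsf T}}g)_k=e^{-kt}\sum_{j\ge0}g_{k+j}\frac{(\theta(1-e^{-t}))^j}{j!}. \tag{3.1}$$
A path of zero action, or *free path*, has the form $e^{tA}z/|e^{tA}z|$. By (3.1) it tends to $\pi$ in $\|\cdot\|$, uniformly over $z_0\ge\delta>0$. Hence a free path $y$ on $\mathbb R$ satisfies
$$\inf_{t\le0}y_0>0\ \Rightarrow\ y\equiv\pi,\qquad\qquad y_0\equiv0,\ \inf_{t\le0}y_1>0\ \Rightarrow\ y\equiv\pi^+. \tag{3.2}$$

Consider continuous curves $y^n$ of probability vectors on $\mathbb R$, with centred controls $v^n$ and bounded costs $J_n=\frac12\int\langle(v^n)^2,y^n\rangle dt$. We call them *approximate paths* if the following hold for $s\le t\le s+1$.

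- **(A1)** For each $k$, the integral of (2.3) over $[s,t]$ holds up to an error that tends to $0$ as $n\to\infty$, uniformly in $s,t$.
- **(A2)** $M(y^n(t))+\frac14\int_s^t\operatorname{Var}_{y^n}(\kappa)\,dr\le M(y^n(s))+C_0<\infty$, with $C_0$ independent of $n$.

Paths on $\mathbb R$ with bounded actions have these properties. Indeed, $\operatorname{Cov}(\kappa\wedge j,\kappa)\ge\operatorname{Var}(\kappa\wedge j)$ gives $\frac d{dt}\langle\kappa\wedge j,y\rangle\le\theta-\frac12\operatorname{Var}_y(\kappa\wedge j)+\ell$, and we let $j\to\infty$.

**Lemma 3.1.** *Suppose that approximate paths satisfy $y_0^n+y_1^n\ge\delta$ on $(-\infty,t_n]$. For $t\le t_n$, the quantities $M(y^n(t))$ and $\int_{t-1}^t\langle\kappa^2,y^n\rangle$ are bounded in terms of $\delta$ and $C_0$. A subsequence of $y^n(t_n+\cdot)$ converges locally uniformly in $|\cdot|$ to a path on $\mathbb R$, and the cost on each interval is lower semicontinuous.*

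*Proof.* Up to time $t_n$ we have $\operatorname{Var}(\kappa)\ge\delta(M-1)_+^2$. Suppose $h=M(y^n(t))-C_0-1>0$, and put $\phi(s)=h+\frac\delta4\int_s^t(M-1)_+^2$. By (A2), $M-1\ge\phi$ on $[t-1,t]$, so $-\dot\phi\ge\delta\phi^2/4$. Since $\phi$ is finite, $h\le4/\delta$. Now (A2) gives the remaining bound, and extends both bounds to bounded intervals after $t_n$.

The bound on $M$ gives tightness in $k$. Together with (A1) and the bound on $J_n$, it gives asymptotic equicontinuity in time. Along a convergent subsequence, $M(y^n)$ converges in $L^1_{\rm loc}$ by the second moment bound.

Take weak $L^2$ limits $j_k$ of $y_k^nv_k^n$. They sum to zero, because $(\sum_{k>l}|y^n_kv^n_k|)^2\le\langle(v^n)^2,y^n\rangle M(y^n)/l$. The limit is thus a path with control $j_k/y_k$. Lower semicontinuity follows from the convexity of $(j,y)\mapsto j^2/y$. ∎

We call such a limit a *limit around $t_n$*.

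**Lemma 3.2.** *Optimal paths exist, and $0<V<\infty$. Suppose that approximate paths satisfy $y^n(-\infty)=\pi$, $\inf y_0^n\to0$ and $J_n\to V$. Let $t_n$ be the first time at which $y_0^n=\pi_0/2$. Then every limit $y$ around $t_n$, restricted to the times before $y_0$ vanishes, is optimal.*

*Proof.* Under the control $u_k=-2(1_{k=0}-x_0)$, switched on at time $0$, the ratio $x_0/x_1$ decays at rate at least $1$, and $\ell\le2x_0$. So $V<\infty$.

Let $V_\delta$ be the infimum of the action over paths on $(-\infty,0]$ from $\pi$ to $\{x_0\le\delta\}$. Put $V_*=\sup_\delta V_\delta\le V$. Consider approximate paths as in the statement, but with $J_n\to V_*$. Such sequences exist: continue near-minimisers for $V_{1/n}$ by free paths.

If a path of finite action has $y_0\ge\delta$ on $(-\infty,0]$, its limits around times tending to $-\infty$ are free. By (3.2) it therefore starts from $\pi$. This applies to the limit $y$ around $t_n$. Its action $I_0$ on $(-\infty,0]$ is positive, again by (3.2).

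Suppose $\inf y_0>\delta>0$. The first time $t'_n$ with $y_0^n=\delta$ then satisfies $t'_n-t_n\to\infty$, and a limit around $t'_n$ has action at least $V_\delta$. Thus $V_*\ge I_0+V_\delta$ for all small $\delta$, which is impossible. Hence $\inf y_0=0$ and $V\le I(y)\le V_*$. So $V=V_*$, and all claims follow. ∎

### 3.2. The shape of optimal paths: Proof of Theorem 2.4.a

Let $x$ be optimal on $(-\infty,T)$. Put $q=-u_0$ and $d=u_1-u_0$.

*Step 1: All $x_k$ are positive.* Suppose $x_{k-1}>0$ everywhere and $x_k$ has a first zero. Shortly before it,
$$\tfrac d{dt}\log x_k\ge-C+u_k+c/x_k\ge-C-x_ku_k^2/(4c).$$
The right side is integrable, a contradiction.

*Step 2: The Euler–Lagrange equation.* The vector $Z=x\exp(-\int\mu)$ solves $\dot Z=AZ+uZ$. For the perturbations $\tilde Z$ used below, $\tilde Z/|\tilde Z|$ is an escape path with action at most
$$\int\sum_k\frac{(\dot{\tilde Z}-A\tilde Z)_k^2}{2\tilde Z_k|\tilde Z|}\,dt, \tag{3.3}$$
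with equality for $\tilde Z=Z$. So $Z$ minimises (3.3) among these perturbations. Varying a single coordinate by a smooth function of compact support shows that $u_k$ is absolutely continuous and
$$-\dot u_k=(\mu-k)u_k+\theta u_{k+1}+\tfrac12u_k^2+\ell. \tag{3.4}$$

Next fix $k\ge1$ and a smooth $\phi\ge0$ of compact support. Let $Z'$ vanish initially and solve $\dot Z'=AZ'+\phi\,\mathrm e_k$, where $\mathrm e_k$ is the $k$-th unit vector. Passing to $Z+hZ'$, $h>0$, increases the denominators in (3.3) and changes only the $k$-th numerator. The integral therefore increases by at most $h\int\phi u_k/|Z|+O(h^2)$. Hence $u_k\ge0$ for $k\ge1$, and $q\ge0$.

*Step 3: Monotonicity and convexity in $k$.* For $k\ge1$ consider the equation
$$\tilde u(t)=\int_t^Te^{\int_t^s\mu}\,e^{(s-t)A^{\mathsf T}}\big(\tfrac12\tilde u(s)^2+\ell(s)\big)ds.$$
By (3.4) and nonnegativity, $u$ is a supersolution. Picard iteration from $0$ therefore increases to a solution $\tilde u\le u$, which also satisfies (3.4) for $k\ge1$, with the same $\mu$ and $\ell$. By (3.1), every iterate is nonnegative, nonincreasing and convex in $k$.

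We show that $w=u-\tilde u$ vanishes. From (2.3) and (3.4),
$$\frac d{dt}\sum_{k=0}^nx_ku_k=\sum_{k=0}^nx_k(\tfrac12u_k^2-\ell)-\theta x_nu_{n+1},\qquad\frac d{dt}\sum_{k=1}^nx_kw_k\ge-\theta x_nu_{n+1}.$$
The identity gives $\int_s^tx_nu_{n+1}\to0$ for almost all $s<t$. The inequality then shows that $\sum_{k\ge1}x_kw_k$ is essentially nondecreasing. This sum is at most $x_0q$.

So if $w\not\equiv0$, then $x_0q\ge c$ near $T$. For $T=\infty$ this contradicts $\int\ell<\infty$. For $T<\infty$ it gives $\frac d{dt}\log x_0\ge-\theta-2\ell/c$, which contradicts $\inf x_0=0$. Hence $u=\tilde u$ for $k\ge1$.

A free path keeps $x_0$ bounded away from $0$, so $\int_t^T\ell>0$ for all $t$. It follows that $u_k>0$ for $k\ge1$, and that $q>0$.

*Step 4: The profile.* The ratios $\rho_k=x_{k+1}/x_k$ start from $\theta/(k+1)$ and satisfy
$$\dot\rho_k=\theta+\big(u_{k+1}-u_k-1-\theta/\rho_{k-1}\big)\rho_k,\qquad1/\rho_{-1}:=0. \tag{3.5}$$
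Thus $\rho_0\ge\theta$ and, inductively, $\rho_k\le\theta/k$ for $k\ge1$. With constants depending only on $\theta$, we obtain
$$x_1\ge c,\qquad x_{k+1}\le\frac{\theta^k}{k!},\qquad\sum_{k\ge1}(k-1)x_k\le\theta,\qquad\mu\le1-x_0,\qquad x_0q\le u_1\le Cx_0q. \tag{3.6}$$
The last pair of bounds uses $\langle u,x\rangle=0$. The tail bound justifies all termwise differentiations below.

*Step 5: The two ends.* By (2.3) and (3.4), the energy $\langle u,Ax\rangle+\ell$ is constant. Along a sequence of times tending to $-\infty$ we have $\ell\to0$, hence $q,u_1\to0$. So the energy is zero:
$$\ell=-\langle u,Ax\rangle\le M(x)u_1\le Cx_0q. \tag{3.7}$$
Since $\ell\ge x_0q^2/2$, the function $q$ is bounded. Thus $\log x_0$ is Lipschitz, and $T=\infty$.

The ratio $y=x_0/x_1$ satisfies $\dot y=y(1-d-\theta y)$. For small $\delta$, each downcrossing of $[\delta,2\delta]$ requires $\int d^2\ge\log2$, and so has action at least $c\delta$. As $\liminf_{t\to\infty}y=0$, we get $x_0\to0$. By (3.5) and (3.6), $u_1\to0$, $x\to\pi^+$ and $\mu\to1$.

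Equation (3.4) for $k=0$ reads $\dot q=q^2/2-\mu q+\theta u_1+\ell$. As $t\to\infty$, this gives $\dot q/q=q/2-1+o(1)$. Since $q$ is bounded, it tends to $0$ or to $2$. The limit $0$ would make $x_0$ grow, so $q\to2$. As $t\to-\infty$, we have $\dot q/q\ge\theta x_0-\mu\ge c$. Consequently
$$f_0(+\infty)=-1,\qquad u_1(t)+\ell(t)\le Ce^{-c|t|},\qquad q(t)\le Ce^{ct}. \tag{3.8}$$

*Step 6: $d\le2$.* Convexity and (3.6) give $x_0q\ge(1-x_0)u_1+\theta(u_2-u_1)$. Equivalently, $u_1+\theta(u_2-u_1)\le x_0d$. Together with (3.4) and $\mu\le1-x_0$, this yields
$$\dot d=\tfrac12d^2-\mu d-du_1+u_1-\theta(u_2-u_1)\ge(d-2)(\tfrac12d-u_1).$$
Here $\frac12d-u_1\to1$ as $t\to\infty$. If $d$ ever exceeded $2$, it would be unbounded. ∎

We can now strengthen Lemma 3.2.

**Lemma 3.3.** *Suppose that approximate paths satisfy $y^n(-\infty)=\pi$, $y^n_0(+\infty)=0$ and $J_n\to V$. Then, along a subsequence, $\sup_t|y^n(t_n+t)-x(t)|\to0$ for some optimal path $x$. The same holds if only $\limsup J_n\le V$.*

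*Proof.* The proof of Lemma 3.2 uses only $\limsup J_n\le V$. It gives local convergence to an optimal $x$. Since $I(x)=V$, every limit around times $s_n$ with $|s_n-t_n|\to\infty$ is free. For $s_n-t_n\to-\infty$ such a limit equals $\pi$, by (3.2).

If uniform convergence fails at late times, there are a small $\eta>0$ and times $s_n$, with $s_n-t_n\to\infty$, at which $y^n$ first leaves the $\eta$-ball around $\pi^+$ after following $x$ into it. A limit $y$ around $s_n$ is free, lies in this ball for $t\le0$, and differs from $\pi^+$. By (3.2), $y_0(0)>0$, so $y(+\infty)=\pi$.

Thus $y_0^n$ subsequently stays above $\pi_0/2$ for a time that tends to infinity. It must later return to $\pi_0/2$. A limit around the first such return is free, has $y_0\ge\pi_0/2$ for $t\le0$, and differs from $\pi$. This contradicts (3.2). ∎

### 3.3. Nondegeneracy: Proof of Theorem 2.4.b

Fix an optimal path $x$.

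**Lemma 3.4.** *If $|g_k|\le(1+k)^p$ with $p\in\{0,1\}$, then*
$$|(\Gamma_tg)_k(s)|\le C(1+k)^pe^{-\max(k-1,\,1/2)(t-s)}. \tag{3.9}$$
*For every probability vector $y$ with $y_0\le C'e^{-s/4}$,*
$$\langle\mathbf a_t(s)^2,y\rangle\le Ce^{-c|t|-c(t-s)}, \tag{3.10}$$
*where $C$ depends on $C'$.*

*Proof.* Let $\psi=\Gamma_tg$. For $k\ge2$, (3.9) follows from (3.1), since $f_k\le1-k+u_1$ and $\int u_1<\infty$. Centring gives $\psi_1=-(x_0/x_1)\psi_0+O(e^{-(t-s)})$. Hence
$$-\dot\psi_0=(f_0-\theta x_0/x_1)\psi_0+O(e^{-(t-s)}).$$
The coefficient is bounded and tends to $-1$ at both ends of $\mathbb R$. This proves (3.9).

For $t\le0$, (3.10) follows from (3.8) and (3.9). For $t\ge0$, note that by (2.5), $P_{s,t}1$ is nonincreasing on $k\ge1$. It is therefore at most $1/x_1(s)$ there, so $0<(\mathbf a_t)_k(s)\le Cu_1(t)$ for $k\ge1$. Combine this with (3.9), and use the bound on $y_0$ for the term $k=0$. ∎

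In particular $\|\mathbf a_t\|_{\mathsf H}\le Ce^{-c|t|}$ and $\|\mathbf b_t\|_{\mathsf H}\le C$. So $\mathsf T$ is self-adjoint and of trace class.

For a probability vector $y$ put
$$\alpha=\langle u(t),y\rangle,\qquad\beta=\langle\kappa-\tfrac12u(t),\,y-x(t)\rangle.$$
Equation (3.4) gives the exact identity
$$\langle\dot u,y\rangle+\langle u,b(y)\rangle+\tfrac12\operatorname{Var}_y(u)=\alpha\beta-\ell. \tag{3.11}$$

**Lemma 3.5.** *We have $\mathsf T\le\mathrm{Id}$ and $\mathsf T\zeta^*=\zeta^*$. For $g$ of at most linear growth, $(\Gamma_tg,\zeta^*)=\langle g,\dot x(t)\rangle$.*

*Proof.* Let $\zeta\in\mathsf H$ be bounded, with compact support in time. Let $Y$ equal $x$ at early times and solve $\dot Y_k=(f_k+h\zeta_k)Y_k+\theta Y_{k-1}$. Then $e^{-C|h|}x\le Y\le e^{C|h|}x$, so $y=Y/|Y|$ is an escape path.

Integrate $\frac d{dt}\langle u,y\rangle$ over $\mathbb R$. The boundary terms vanish, and (3.11) gives
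$$I(y)=V+\tfrac12h^2\int\operatorname{Var}_y(\zeta)dt-\int\alpha\beta\,dt.$$
Moreover,
$$|Y(t)|\,\langle g,y(t)-x(t)\rangle=h\int\langle\zeta\,\Gamma_tg,Y\rangle ds.$$
Dominated convergence now yields $0\le\lim_{h\to0}2h^{-2}(I(y)-V)=(\zeta,\zeta)-(\zeta,\mathsf T\zeta)$. Such $\zeta$ are dense, so $\mathsf T\le\mathrm{Id}$.

By (3.7), $\langle u,\dot x\rangle=\ell$, so $\zeta^*=\dot u+\ell$. By (3.4) and (3.8), $|\zeta_k^*|\le C(1+k)$ and $\zeta^*\in\mathsf H$. Differentiating (2.3) shows that $\frac d{ds}\langle\Gamma_tg,\dot x\rangle=\langle\zeta^*\Gamma_tg,x\rangle$ for $s<t$. Integration gives the last claim, and in particular $\zeta^*\ne0$.

Differentiating (3.4) gives
$$-\dot\zeta_k^*=f_k\zeta_k^*+\theta\zeta_{k+1}^*+(\dot\mu-\tfrac12\ell)\,u_k+\ell\,\big(k-M(x)-\tfrac12u_k\big).$$
Here $\dot\mu-\frac12\ell=(\mathbf b_t,\zeta^*)$ and $\ell=(\mathbf a_t,\zeta^*)$. Since $P_{s,t}\zeta^*(t)\to0$ as $t\to\infty$ by (3.9), Duhamel's formula reads $\zeta^*=\mathsf T\zeta^*$. ∎

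The next lemma provides the positivity behind the simplicity of the eigenvalue $1$.

**Lemma 3.6.** *For $s\le t$ and $\psi=\mathbf b_t(s)$, the sequence $\min(\psi_k,0)$ is nondecreasing.*

*Proof.* The terminal value $g=\kappa-M(x(t))-\frac12u(t)$ is nondecreasing, because $d\le2$. It is concave on $k\ge1$.

*Step 1: The indices $k\ge1$.* Let $w=P_{s,t}1$. Then $\psi_k/w_k$ is the expectation of $g$ under a pure birth process started in $k$, with rates $\theta w_{j+1}/w_j$. It is therefore nondecreasing in $k$. Since $\psi$ is centred, $\psi_0\le0$. Since $w$ is nonincreasing on $k\ge1$, the claim holds there. It remains to prove $\psi_0\le\psi_1$.

*Step 2: A tangent bound.* We claim that if $\psi_1<0$, then
$$\psi_k\le\psi_1+(k-1)(\psi_2-\psi_1),\qquad k\ge1. \tag{3.12}$$
Fix $k\ge3$. Let $y(r)$ and $\nu(r)$, $s\le r\le t$, solve the forward equation $\dot y_j=f_jy_j+\theta y_{j-1}$, with
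$$y(s)=\mathrm e_1,\qquad\nu(s)=-(k-2)\mathrm e_1+(k-1)\mathrm e_2-\mathrm e_k.$$
Then $\langle g,y(t)\rangle=\psi_1$, and (3.12) says that $\langle g,\nu(t)\rangle\ge0$. Choose $a(r)$ so that $\hat\nu=\nu+ay$ has total mass zero, and put $F=\langle\kappa,\hat\nu\rangle$. We have $a(s)=F(s)=0$ and $\hat\nu\ne0$.

The sequence $\hat\nu(r)$ contains no subsequence with signs $+,-,+$. Indeed, this holds for $\nu(s)+a(r)\mathrm e_1$. The property is preserved by positive diagonal matrices, by the maps $(z_j)\mapsto(z_j+hz_{j-1})$ with $h\ge0$, and by pointwise limits. Euler approximation of the triangular forward equation gives the assertion.

So $\hat\nu\ge0$ on an interval and $\hat\nu\le0$ outside it. If the interval is unbounded, then $F>0$, and $\langle\phi,\hat\nu\rangle\ge0$ for nondecreasing $\phi$. If it is bounded and $\phi$ is concave on $j\ge1$, subtract the chord of $\phi$ over the interval, or a supporting line if the interval is a point. The difference has the same signs as $\hat\nu$. We conclude:

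- (i) if $F\ge0$, then $\langle\phi,\hat\nu\rangle\ge0$ for concave nondecreasing $\phi$;
- (ii) if $F=0$, then $\langle\phi,\hat\nu\rangle>0$ for strictly concave $\phi$.

With $m=\langle\kappa,y\rangle/|y|\ge1$, the forward equation gives
$$\dot a\,|y|=\langle-f,\hat\nu\rangle,\qquad\dot F=\theta F+\langle(\kappa-m)f,\hat\nu\rangle.$$
The second difference of $(\kappa-m)f$ at $j\ge2$ is
$$(j-m)(u_{j+1}-2u_j+u_{j-1})+f_{j+1}-f_{j-1}\le(j-1)(u_{j-1}-u_j)-2\le u_1-2<0.$$
By (ii), $\dot F>0$ whenever $F=0$. Hence $F\ge0$ on $[s,t]$. By (i) applied to $-f$, we get $a\ge0$. By (i) applied to $g$,
$$\langle g,\nu(t)\rangle=\langle g,\hat\nu(t)\rangle-a(t)\psi_1\ge0.$$

*Step 3: The index $0$.* Let $\Delta(s)=\psi_1-\psi_0$, so that $\Delta(t)\ge0$. Wherever $\Delta<0$ we have $\psi_1<0$ and $\psi_2\ge\psi_1$. At such times, centring, (3.12) and (3.6) give
$$0\le\psi_1-x_0\Delta+\theta(\psi_2-\psi_1).$$
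Since $d\le2$, it follows that
$$-\dot\Delta=f_0\Delta+(d-1)\psi_1+\theta(\psi_2-\psi_1)\ge(f_0+x_0)\Delta.$$
Gronwall's inequality, applied backwards from $t$, shows that $\Delta\ge0$. ∎

*Completion of the proof of Theorem 2.4.b.* Let $\psi,\psi'$ be nonzero sequences, centred under $x(s)$, with the property in Lemma 3.6. Let $j$ and $j'$ be their first indices with a nonnegative entry, and suppose $j\le j'$. Then $j\ge1$, and
$$\langle\psi\psi',x\rangle=\langle\psi\,(\psi'-\psi'_{j-1}),x\rangle\ge0,$$
since every term on the right is nonnegative. The inequality is strict if $\psi_k>0$ for all $k\ge1$. The sequences $\mathbf a_t(s)$ and $-(\Gamma_t\mathrm e_0)(s)$ are of this last kind, and $\mathbf b_t(s)\neq0$ for $s\le t$. Hence all inner products among the vectors $\mathbf a_t$, $\mathbf b_t$, $-\Gamma_t\mathrm e_0$ ($t\in\mathbb R$) are nonnegative. They are strictly positive unless both vectors are of type $\mathbf b$.

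Let $\mathsf T\zeta=\zeta\ne0$. Put $\alpha_t=(\mathbf a_t,\zeta)$, $\beta_t=(\mathbf b_t,\zeta)$ and
$$\zeta_\pm=\int(\beta_t^\pm\mathbf a_t+\alpha_t^\pm\mathbf b_t)dt,$$
so that $\zeta=\zeta_+-\zeta_-$. Suppose both $\zeta_\pm$ are nonzero. Then $(\mathbf a_t,\zeta_+)>\alpha_t^+$ and $(\mathbf b_t,\zeta_+)\ge\beta_t^+$ for all $t$. Consequently
$$(\mathsf T\zeta_+-\zeta_+,\zeta_+)\ge0\qquad\text{and}\qquad(\mathsf T\zeta_+-\zeta_+,\mathbf a_0)>0.$$
Since $\mathsf T\le\mathrm{Id}$, the first inequality forces $\mathsf T\zeta_+=\zeta_+$, which contradicts the second.

Thus $\zeta=\zeta_+$ or $\zeta=-\zeta_-$. So the functional $(\mathbf a_0,\cdot)$ is injective on the eigenspace, which is therefore one-dimensional. Likewise $\dot x_0(t)=(\Gamma_t\mathrm e_0,\zeta^*)$ never vanishes, and so is negative. ∎

### 3.4. Gaussian fluctuations around an optimal path

We first record that the controlled diffusion yields approximate paths.

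**Lemma 3.7.** *Let $X$ have an additional drift $vX$, with $\langle v,X\rangle=0$, on an interval of length at most $\varepsilon^{-8}$. Suppose that the initial mean load and $\mathbf E\int\langle v^2,X\rangle$ are $O(\varepsilon^{-8})$. With probability tending to $1$, the errors in (A1) are at most $\varepsilon^{1/4}$ for all $k\le1/\varepsilon$, and (A2) holds with $\theta+1+\frac12\int_s^t\langle v^2,X\rangle$ in place of $C_0$.*

*Proof.* The first claim follows from the exponential martingale inequality. For the second, note that
$$dM\le\big(\theta-\tfrac12\operatorname{Var}_X(\kappa)+\tfrac12\langle v^2,X\rangle\big)dt+\sqrt\varepsilon\,d\langle\kappa,\Xi\rangle.$$
Hence the total bracket $\int\operatorname{Var}_X(\kappa)$ has mean $O(\varepsilon^{-8})$. For a Brownian motion $B$, with probability tending to $1$ we have $\sqrt\varepsilon(B_{a'}-B_a)\le1+(a'-a)/4$ for all $a\le a'\le\varepsilon^{-9}$. A time change finishes the proof. ∎

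Fix a large constant $L$, depending only on $\theta$. We say that $X$ is *in the $\eta$-tube around $y$* on an interval $J$ if, for all $t\in J$,
$$|X_0(t)-y_0(t)|\le\eta,\qquad\int_{[t-1,t]\cap J}\|X-y\|\,ds\le\eta,\qquad\int_{[t-1,t]\cap J}\langle\kappa^2,X\rangle\,ds\le L. \tag{3.13}$$
Let $T^\sharp$ be the first time $t\ge\inf J+1$ with $\bar X(t)\le\pi_0/2$. Put $G(\eta_0)=\{z\in\mathbb S:\|z-\pi\|\le\eta_0\}$.

**Proposition 3.8.** *Let $x\in\mathcal O$. For every sufficiently small $\eta>0$ there is $\eta_0>0$ with the following property. Start $X$ at time $-S$ in $z\in G(\eta_0)$, and let $\mathcal U$ be the event that $X$ is in the $\eta$-tube around $x$ on $[-S,S']$. Then*
$$\mathbf P\big(\mathcal U,\ 0\le T^\sharp<\sqrt\varepsilon,\ X_0(S')=0\big)=(\mathcal C_x+o(1))\,e^{-V/\varepsilon},$$
*uniformly in $z$ and in $S,S'\in[\varepsilon^{-1},\varepsilon^{-7}]$.*

*Proof.* Call the event $E$. Unless stated otherwise, constants do not depend on $\eta$.

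*Step 1: Change of measure.* Define $\mathbf Q$ by the exponential martingale of $\varepsilon^{-1/2}\int\langle u,d\Xi\rangle$. Evaluate $\alpha,\beta$ at $y=X(t)$. By Itô's formula and (3.11),
$$\varepsilon\log\frac{d\mathbf Q}{d\mathbf P}=\alpha(S')-\alpha(-S)+\int_{-S}^{S'}(\ell-\alpha\beta)dt.$$
On $E$, the boundary terms and $\int_{-S}^{-S/2}|\alpha\beta|$ are $o(\varepsilon)$, by (3.8). Hence
$$\mathbf P(E)=(1+o(1))\,e^{-V/\varepsilon}\,\mathbf E_{\mathbf Q}[e^\Phi;E],\qquad\Phi=\frac1\varepsilon\int_{-S/2}^{S'}\alpha\beta\,dt. \tag{3.14}$$
We work under $\mathbf Q$ from now on. With $\gamma=M(X)-M(x)-\alpha$,
$$dX_k=\big((f_k+\gamma)X_k+\theta X_{k-1}\big)dt+\sqrt\varepsilon\,d\Xi_k,\qquad|\gamma|,|\beta|\le3\|X-x\|,$$
where $\Xi$ now denotes the $\mathbf Q$-martingale.

We use the Orlicz norms $\|Z\|_{(p)}=\inf\{a:\mathbf E_{\mathbf Q}\exp(|Z/a|^p)\le2\}$, $p=1,2$. They satisfy $\|ZZ'\|_{(1)}\le\|Z\|_{(2)}\|Z'\|_{(2)}$. The maximal modulus of a continuous martingale started in $0$, with bracket at most $a^2$, has $(2)$-norm at most $Ca$.

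*Step 2: Linearisation.* Let $\sigma_0\le S'$ be the exit time from the tube. Choose $t_1\ge0$ with $f_0\le-3/4$ on $[t_1,\infty)$, and put
$$h(t)=4e^{-(t-t_1)/4},\qquad\sigma=\sigma_0\wedge\inf\{t:X_0(t)\ge h(t)\text{ or }h(t)\le\varepsilon\}.$$
Note that $x_0\le h/4$. Write $W(\zeta)=\int_{-S}^\sigma\langle\zeta,d\Xi\rangle$.

Let $|g|\le C(1+\kappa)$ and $H_s=\int_{-S}^s\langle\Gamma_tg,d\Xi\rangle$. The process $Y_s=\langle(\Gamma_tg)(s),X(s)\rangle$ solves $dY=\gamma Yds+\sqrt\varepsilon\,dH$. Therefore
$$\langle g,X(t)-x(t)\rangle=e^{\int_{-S}^t\gamma}\,Y_{-S}+\sqrt\varepsilon H_t+\sqrt\varepsilon\int_{-S}^t\gamma(s)e^{\int_s^t\gamma}H_s\,ds. \tag{3.15}$$
Before $\sigma_0$, the integral of $|\gamma|$ over a unit interval is at most $3\eta$. For $t\le\sigma_0$, the first term is thus at most $Ce^{-(t+S)/4}\|z-x(-S)\|$ in modulus.

By (3.9) and (3.13), the bracket of $H$ up to time $(t-n)\wedge\sigma_0$ is at most $Ce^{-cn}$. If $g=u(t)$ and we stop at $\sigma$, then (3.10) gives an additional factor $e^{-c|t|}$. Splitting the last integral in (3.15) into unit intervals, we obtain for $t\ge-S/2$
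$$\|W(\Gamma_tg)\|_{(2)}\le C,\qquad\Big\|1_{t\le\sigma}\Big(\frac{\langle g,X(t)-x(t)\rangle}{\sqrt\varepsilon}-W(\Gamma_tg)\Big)\Big\|_{(2)}\le C\eta+o(1). \tag{3.16}$$
For $g=u(t)$, both right sides carry a factor $e^{-c|t|}$.

*Step 3: The tube is typical under $\mathbf Q$.* Apply (3.15) with $g=\mathrm e_k$, $k\le n$, up to time $\sigma_0$. The integrals of the random terms over unit intervals have $(2)$-norm $O(\sqrt\varepsilon)$, so a union bound over all these intervals applies. The coordinates $k>n$ are controlled by the third bound in (3.13). With probability tending to $1$, the second quantity in (3.13) is therefore at most
$$C_n\eta_0e^{-(t+S)/4}+C/n+o(1)\qquad\text{for all }t\le\sigma_0.$$
The equation $d(X_0-x_0)=(f_0(X_0-x_0)+\gamma X_0)dt+\sqrt\varepsilon\,d\Xi_0$ gives a bound of the same form for the first quantity. Choose $n$ and then $\eta_0$ so that both bounds are below $\eta/2$.

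We have $M(X)\le\theta+2$ initially, and also somewhere in each unit interval before $\sigma_0$. Since $|u_k|\le2$, Lemma 3.7 bounds the third quantity by $L/2$ if $L$ is large. Hence $\mathbf Q(\mathcal U)\to1$. Moreover, the first two quantities in (3.13) tend to $0$ in probability, uniformly on $[-2S/3,S']$.

*Step 4: The extinction phase.* For $t_1\le t\le\sigma_0$ put
$$\omega=\frac{\|X-x\|}{8\eta},\qquad\chi_t=\exp\Big(-\sup_{t_1\le s\le t}\int_s^t(2\omega-\tfrac14)dr\Big),\qquad U=\chi X_0.$$
Then $e^{-1/4}\le\chi\le1$ and $\dot\chi/\chi\le\frac14-2\omega$. For $\eta\le1/24$ we have $|\gamma|\le\omega$. So $U$ has drift at most $-(\frac12+\omega)U$ and bracket density at most $\varepsilon U$.

Fix $t_2\ge t_1$. It follows that $\exp(e^{(t-t_2)/4}U_t/(2\varepsilon))$, $t_1\le t\le t_2$, is a supermartingale when stopped at $\sigma_0$. Its initial value is at most $\exp(h(t_2)/(8\varepsilon))$. When $X_0$ reaches $h$, its value is at least $\exp(3h(t_2)/(8\varepsilon))$. Hence
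$$\mathbf Q\big(\sigma<\sigma_0,\ h(\sigma)\ge a\varepsilon\big)\le e^{-a/4},\qquad a>1.$$
For $0\le\lambda\le1$, the process $\exp(\lambda(U+\int\omega U)/\varepsilon)$ is also a supermartingale up to $\sigma_0$. Restart it at $\sigma$, where $U\le h(\sigma)$. This shows that
$$1_{\sigma<\sigma_0}\,\varepsilon^{-1}\Big(h(\sigma)+\int_\sigma^{\sigma_0}\omega U\,dt\Big)$$
has bounded $(1)$-norm. On $\mathcal U$ we have $t_1\le\sigma<\sigma_0=S'$. After $t_1$, we also have $|\alpha|\le C(U+h)$ and $|\beta|\le24\eta\omega$. Therefore
$$\Big\|1_{\mathcal U}\,\frac1\varepsilon\int_\sigma^{S'}|\alpha\beta|\,dt\Big\|_{(1)}\le C\eta. \tag{3.17}$$

The drift bound also gives $X_0(S'-1)\le\varepsilon^2$ with probability tending to $1$. On the last unit interval, $X_0\exp(-\int_{S'-1}^{\cdot}(f_0+\gamma))$ is a time-changed critical Feller diffusion. Its clock runs at rate at least $c\varepsilon$ as long as $t\le\sigma_0$ and $X_0\le1/2$. Thus $\mathbf Q(X_0(S')=0)\to1$.

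*Step 5: Uniform integrability.* Put
$$\Pi=\varepsilon^{-1/2}(\bar X(0)-\bar x(0)),\qquad\mathbf p=\int_{-1}^0\Gamma_t\mathrm e_0\,dt,\qquad v=-\bar x'(0)>0.$$
Lemma 3.5 gives $(\mathbf p,\zeta^*)=-v$. By Theorem 2.4.b and compactness, there is $c_1\in(0,1/2)$ with
$$\mathsf T-\mathbf p\otimes\mathbf p\le(1-2c_1)\,\mathrm{Id}. \tag{3.18}$$
Since $\bar X$ is 1-Lipschitz, $|\Pi|\le1$ on $E$.

Take a large interval $[-n,n]$ and a fine partition $(s_i)$ of it. Put $\mathbf a^i=\mathbf a_{s_i}$ and $\mathbf b^i=\int_{s_i}^{s_{i+1}}\mathbf b_t\,dt$. By (3.9), the vectors $\mathbf a^i,\mathbf b^i,\mathbf p$ are bounded in $k$, with bounds that decay exponentially as $s\to-\infty$.

Equation (3.4) gives $\partial_tP_{s,t}u(t)=P_{s,t}(\frac12u^2-\ell)(t)$. Hence $\|W(\mathbf a_t-\mathbf a^i)\|_{(2)}$ and $\|\mathbf a_t-\mathbf a^i\|_{\mathsf H}$ are $O(|t-s_i|^{1/2})$. If $\eta$ is small in terms of $n$, then $\sigma>n$ on $\mathcal U$ for small $\varepsilon$. By (3.16), (3.17) and the stochastic Fubini theorem, the $(1)$-norms of
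$$1_{\mathcal U}\Big(\Phi-\sum_iW(\mathbf a^i)W(\mathbf b^i)\Big)\qquad\text{and}\qquad1_{\mathcal U}\big(\Pi^2-W(\mathbf p)^2\big) \tag{3.19}$$
can be made arbitrarily small. To do so, choose first the interval and the partition, then $\eta$, and then $\varepsilon$. We may also assume that $\sum_i(\mathbf a^i\otimes\mathbf b^i+\mathbf b^i\otimes\mathbf a^i)$ is within $c_1$ of $\mathsf T$ in operator norm.

Let $\mathbf W$ be the vector of values of $W$ on an orthonormal basis of the span of the $\mathbf a^i,\mathbf b^i,\mathbf p$. By (3.18),
$$\mathcal Q:=\sum_iW(\mathbf a^i)W(\mathbf b^i)-\tfrac12W(\mathbf p)^2\le\tfrac12(1-c_1)|\mathbf W|_2^2.$$
By (3.13), the bracket matrix of $\mathbf W$ is at most $(1+C'\eta)\mathrm{Id}$, where $C'$ depends on the partition. So $\mathbf E_{\mathbf Q}e^{\xi\cdot\mathbf W}\le e^{(1+C'\eta)|\xi|_2^2/2}$ for all $\xi$. Integrating over a Gaussian $\xi$ shows that $\mathbf E_{\mathbf Q}e^{(1+c_1)\mathcal Q}$ is bounded if $\eta$ is small.

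On $E$ we have $\Phi\le\mathcal Q+\frac12$ up to the errors (3.19). Since $c_1$ was fixed before these errors were made small, Hölder's inequality shows that $1_Ee^\Phi$ is bounded in $L^{1+c_1/2}(\mathbf Q)$.

*Step 6: The limit.* By the last assertion of Step 3, for each $\eta'>0$ the error bounds (3.16) and (3.17) hold with $\eta'$ in place of $\eta$ on an event of probability tending to $1$. So these errors tend to $0$ in probability. For each partition, the bracket matrix of $\mathbf W$ tends to $\mathrm{Id}$ in probability. The martingale central limit theorem, followed by refinement of the partition, gives
$$(\Phi,\Pi)\Rightarrow\Big(\int\mathcal W(\mathbf a_t)\mathcal W(\mathbf b_t)dt,\ \mathcal W(\mathbf p)\Big),$$
where $\mathcal W$ is the isonormal Gaussian process on $\mathsf H$. Since $\bar X'(t)=X_0(t)-X_0(t-1)$, Step 3 also gives $T^\sharp/\sqrt\varepsilon-\Pi/v\to0$ in probability.

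Diagonalise $\mathsf T$, with $\lambda_1=1$, and let $\mathcal N_i$ be the corresponding independent standard normal coordinates of $\mathcal W$. Then
$$\mathbf E_{\mathbf Q}[e^\Phi;E]\to\mathbf E\Big[\exp\Big(\tfrac12\sum_i\lambda_i\mathcal N_i^2\Big);\ 0\le\mathcal W(\mathbf p)<v\Big].$$
Given the other coordinates, the constraint restricts $\mathcal N_1$ to an interval of length $\|\zeta^*\|_{\mathsf H}$. Integrating over $\mathcal N_1$ gives $\|\zeta^*\|_{\mathsf H}/\sqrt{2\pi}$. The other coordinates give $\prod_{i\ge2}(1-\lambda_i)^{-1/2}$. So the limit is $\mathcal C_x$. The argument applies along any sequence of admissible $(z,S,S')$, which gives uniformity. ∎

### 3.5. Isolation of optimal paths: Proof of Theorem 2.4.c

By Lemma 3.3, (3.6) and $\dot x_0<0$, the set $\mathcal O$ is compact for the distance $\sup_t\|x(t)-x'(t)\|$. Fix $x\in\mathcal O$ and an $\eta$ for which Proposition 3.8 holds.

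Suppose that another $x'\in\mathcal O$ lies within distance $\eta/2$ of $x$. Sufficiently thin tubes around $x$ and $x'$ are disjoint and contained in the $\eta$-tube around $x$. Proposition 3.8 with $z=\pi$ then gives $\mathcal C_x+\mathcal C_{x'}\le\mathcal C_x$, which is false. Thus $\mathcal O$ is discrete, and hence finite. ∎

## 4. Proof of Theorem 2.3

Put
$$r=\mathcal C(\theta)\,\varepsilon^{-1/2}e^{-V/\varepsilon},\qquad D=\varepsilon^{-5},\qquad R=\varepsilon^{-6}.$$
In our time unit $e_N$ equals $1/r$, and the initial condition reads $X_0(0)\gg\varepsilon$.

### 4.1. A click follows an optimal path

**Lemma 4.1.** *For each $\eta>0$ there are $\eta_0,c>0$ such that the following holds for small $\varepsilon$ and all $z\in G(\eta_0)$. Outside an event of $\mathbf P_z$-probability at most $e^{-(V+c)/\varepsilon}$, if $\tau\le3R$, then there are $x\in\mathcal O$ and $t^*\in\mathbb R$ such that on $[0,3R]$ the process $X$ is in the $\eta$-tube around $x(\cdot-t^*)$ and satisfies $|X(t)-x(t-t^*)|\le\eta$ and $M(X(t))\le L$.*

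*Proof.* We use the entropy method of [F85, BD98]. Suppose the claim fails. Then there are $\varepsilon_n\to0$ and $z_n\in G(1/n)$ such that the exceptional events $E_n\subset\{\tau\le3R\}$ have probability at least $e^{-(V+1/n)/\varepsilon_n}$.

Under $\mathbf P'=\mathbf P_{z_n}(\cdot\mid E_n)$, Girsanov's theorem gives the Brownian motions $B_l$ drifts $h_l$. For bounded predictable $g$ with finitely many coordinates, the entropy inequality gives
$$\mathbf E'\int\sum_l(g_lh_l-\tfrac12g_l^2)\,dt\le-\log\mathbf P_{z_n}(E_n).$$
Letting $g$ run through truncations of $h$ gives the same bound for $\frac12\mathbf E'\int\sum_lh_l^2$. Hence under $\mathbf P'$ the process $X$ has a centred control whose cost $J\le\frac{\varepsilon_n}2\int\sum_lh_l^2$ satisfies $\mathbf E'J\le V+1/n$.

Let $\delta_n\to0$ sufficiently slowly. By Markov's inequality, $\mathbf P'(J\le V+\delta_n)$ exceeds the failure probability in Lemma 3.7. We can therefore choose an outcome in $E_n$ with $J\le V+\delta_n$ for which the conclusion of that lemma holds.

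Continue this trajectory by a free path after time $3R$. Before time $0$, join it to the constant $\pi$ by linear interpolation over a sufficiently short interval. We obtain approximate paths, with $C_0$ depending only on $\theta$, to which Lemma 3.3 applies.

Along a subsequence they are therefore uniformly close to translates of an optimal path. By (3.6) and Lemma 3.1, they satisfy the two moment bounds if $L$ is large. The second moment bound turns closeness in $|\cdot|$ into the integrated closeness in $\|\cdot\|$ required by (3.13). This contradicts the choice of $E_n$. ∎

### 4.2. Recovery of a small fittest class

Put $\varphi_0=1$ and $\varphi_k=\int_0^\infty e^{-kt+\theta(1-e^{-t})}dt$ for $k\ge1$. Then
$$1/k\le\varphi_k\le e^\theta/k,\qquad k\varphi_k-\theta\varphi_{k+1}=1\qquad(k\ge1).$$
Fix $\delta=\min\{\pi_0/2,\ 1/(4+4\theta\varphi_1)\}$, and write $M^\circ=M(X)-K^\star$.

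**Lemma 4.2.** *The following hold for small $\varepsilon$, uniformly over $z\in\mathbb S$ with $z_0>0$.*

*a) If $z_0+\dots+z_j\ge\delta$, then $\mathbf P_z(K^\star(t)>j)\le(1+Ct/\varepsilon)e^{-c/\varepsilon}$.*

*b) The exit time of $X_0$ from $(0,\delta)$ has mean at most $\varepsilon^{-1}\cdot C\log(1/\varepsilon)$. The probability of exit at $0$ is at most $C\varepsilon/z_0$.*

*c) The time until $M^\circ\le\varepsilon^{-3}$ has mean at most $M(z)+1$. Moreover, $\mathbf E_ze^{M(X(\tau))}\le Ce^{M(z)}+e^{C/\varepsilon^2}\mathbf E_z\tau$.*

*Proof.* Let $X_{\le j}=X_0+\dots+X_j$ and $Z=\sum_{k>j}\varphi_{k-j}X_k/X_{\le j}$. By Itô's formula, the drift and the bracket density of $Z$ are at most
$$\frac{-1+(1+\theta\varphi_1)X_{\le j}+\varepsilon Z}{X_{\le j}}\qquad\text{and}\qquad\frac{\varepsilon(e^\theta Z+Z^2)}{X_{\le j}},$$
respectively. Note that $Z\to\infty$ when $X_{\le j}$ hits $0$.

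If $X_{\le j}\ge\delta$, then $Z\le C_1:=e^\theta/\delta$. Stop $Z$ at $2C_1$. For small $c$, the drift of $e^{cZ/\varepsilon}$ is nonpositive when $X_{\le j}\le\delta$, and at most $C\varepsilon^{-1}e^{cC_1/\varepsilon}$ otherwise. This proves a).

For $j=0$, the process $Z$ is a supermartingale while $X_0\le\delta$ and $Z\le1/(2\varepsilon)$. It starts below $e^\theta/z_0$. This gives the second claim in b).

Now let $Y=\langle\varphi,X\rangle\le e^\theta$ and $p=X_0/Y\in[0,1]$. By Itô's formula, $p$ has drift
$$(p/Y)\big(1-(1+\theta\varphi_1)X_0+O(\varepsilon)\big),$$
and its bracket density lies between $\varepsilon p(1-p)^2/Y$ and $C\varepsilon p/Y$. Put $F=p\log(p/\varepsilon^2)-p$, so that $|F|\le C\log(1/\varepsilon)$. Since $p\log(p/\varepsilon^2)\ge-\varepsilon^2$, the drift of $F$ is at least $c\varepsilon/Y$ when $X_0\le\delta$. This proves the first claim in b). When $X_0>\delta$, the drift of $F$ is at least $-C\log(1/\varepsilon)$.

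For c), evaluate $Y$ and $F$ at the state seen from the fittest class, and put $\Psi=M^\circ-\varepsilon F$. This process jumps down at clicks. Between clicks, its drift plus half its bracket density is at most
$$\theta+1-\tfrac12\operatorname{Var}_X(\kappa)-c\varepsilon^2/Y\le\theta+1-c'\varepsilon^2M^\circ.$$
The last step uses Chebyshev's inequality in the form $Y\le C/M^\circ+C\operatorname{Var}_X(\kappa)/(M^\circ)^2$. So $\Psi$ has drift at most $-1$ while $M^\circ\ge\varepsilon^{-3}$, and $e^\Psi$ always has drift at most $e^{C/\varepsilon^2}$. Optional stopping gives c). ∎

**Lemma 4.3.** *Fix a small $\eta_0>0$, and let $T_G$ be the hitting time of $G(\eta_0)$. For small $\varepsilon$, $\sup_z\mathbf P_z(\tau\wedge T_G>D)\le e^{-1/\varepsilon^2}$. If $z_0\gg\varepsilon$, then $\mathbf P_z(\tau\le3R)\to0$.*

*Proof.* The second claim follows from Lemma 4.2.a and b.

For the first, suppose $z_0\ge\delta$ and fix $t\ge1$. The drift of $X_0$ is at least $-\theta X_0$. So $X_0\ge\delta e^{-\theta t}/2$ on $[0,t]$ with probability tending to $1$, and we stop when this bound fails.

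For bounded $g\ge0$ let $\psi(s)=e^{(t-s)A^{\mathsf T}}g$. The ratio $Z=\langle\psi,X\rangle/X_0$ has drift $\varepsilon(Z-\psi_0)/X_0$ and bracket density $O(\varepsilon)$. Thus $Z(t)-Z(0)\to0$ in probability, uniformly in $z$. Also $\mathbf EZ(t)\le e^{C\varepsilon}Z(0)$, and this bound extends to $g=(\kappa-n)_+$ by monotone convergence. For that $g$, (3.1) shows that $Z(0)\to0$ as $n\to\infty$, uniformly in $z$.

Hence the coordinates and the mean of $X(t)$ are close in probability to those of the free path from $z$. For large fixed $t$ we get $\mathbf P_z(X(t)\in G(\eta_0))\to1$, uniformly over $z_0\ge\delta$. With Lemma 4.2.b, this gives $\mathbf P_z(\tau\wedge T_G\le\varepsilon^{-2})\ge1/2$ for all $z$. Now iterate using the Markov property. ∎

### 4.3. The Poisson limit: Proof of Theorem 2.3.a and b

Let $\mathcal G=\{z\in\mathbb S:z_0\ge\delta,\ M(z)\le L\}$. Let $\mathcal B$ be the event that $(X_{k+1}(\tau))_{k\ge0}\notin\mathcal G$.

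**Proposition 4.4.** *There are $\eta_0,c>0$ such that, uniformly in $z\in G(\eta_0)$ and $t\in[R/2,R]$,*
$$\mathbf P_z(t<\tau\le t+R)\sim Rr,\qquad\mathbf P_z(\tau\le3R,\ \mathcal B)\le e^{-(V+c)/\varepsilon}.$$

*Proof.* Choose $\eta$ so small that Proposition 3.8 holds for all $x\in\mathcal O$ and their tubes are disjoint. Let $E_{x,j}$ be the event that $\tau\le3R$, that $j\sqrt\varepsilon\le T^\sharp<(j+1)\sqrt\varepsilon$, and that $X$ is in the $\eta$-tube around $x(\cdot-j\sqrt\varepsilon)$ on $[0,3R]$. These events are disjoint. For $j\sqrt\varepsilon\in[R/4,5R/2]$ they have probability $(\mathcal C_x+o(1))e^{-V/\varepsilon}$, uniformly in $j$.

Apply Lemma 4.1 with a much smaller width $\eta'$, and discard its exceptional event. By Lemma 4.3, applied at integer times, we may also assume that $X$ visits $G(\eta_0)$ in every interval of length $D+1$ before $\tau\wedge3R$. The discarded events have probability at most $e^{-(V+c)/\varepsilon}$.

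Take $\eta'$ and $\eta_0$ so small that, for all $x\in\mathcal O$:

- $|x(s)-\pi|\le\eta'+\eta_0$ implies $s\le-2$;
- $x_0(s)\le\eta'$ implies $s\ge2$ and $x_1(s)\ge\pi_0/2+\eta'$.

On the remaining part of $\{\tau\le3R\}$, the event $\mathcal B$ does not occur, and $2\le t^*\le\tau-2\le t^*+D$. Since $\bar x$ is strictly decreasing, $|T^\sharp-t^*|$ is as small as we wish if $\eta'$ is small. Hence one of the events $E_{x,j}$ occurs, and $|\tau-j\sqrt\varepsilon|\le2D$.

Up to the discarded events, $\{t<\tau\le t+R\}$ therefore contains the union of the $E_{x,j}$ over $j\sqrt\varepsilon\in(t+2D,\,t+R-2D]$. It is contained in the union over $j\sqrt\varepsilon\in(t-2D,\,t+R+2D]$. Both unions have probability $(1+o(1))Rr$. ∎

Restart the process at $T_G$, and use Lemma 4.3 and Proposition 4.4. Uniformly over all $z\in\mathbb S$ with $z_0>0$, we obtain
$$\mathbf P_z(R<\tau\le2R)=Rr\big(\mathbf P_z(\tau>R)+o(1)\big),\qquad\mathbf P_z(R<\tau\le2R,\ \mathcal B)\le2e^{-(V+c)/\varepsilon}. \tag{4.1}$$

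Let $z_0\gg\varepsilon$ and $q_n=\mathbf P_z(\tau>nR)$. Then $q_0=1$ and $q_1\to1$. The Markov property at time $(n-1)R$ and (4.1) give, uniformly in $n\ge1$,
$$q_n-q_{n+1}=Rr\,\big(q_n+o(1)\,q_{n-1}\big).$$
Since $Rr\to0$, induction shows that $q_{n-1}\le2q_n$. Hence $q_{n+1}=q_n\big(1-(1+o(1))Rr\big)$, uniformly in $n\ge1$. It follows that $r\tau$ converges in distribution to a standard exponential variable, that it has uniformly exponential tails, and that $r\,\mathbf E_z\tau\to1$. This proves a).

The second bound in (4.1) gives
$$\mathbf P_z(\mathcal B)\le\mathbf P_z(\tau\le R)+2e^{-(V+c)/\varepsilon}\sum_{n\ge0}q_n\le\mathbf P_z(\tau\le R)+e^{-c'/\varepsilon}. \tag{4.2}$$
So with probability tending to $1$, the process $K^\star$ jumps by exactly one at time $\tau$, and the state seen from the new fittest class lies in $\mathcal G$. All the above limits are uniform over $z\in\mathcal G$. By shift invariance and the strong Markov property, the successive interclick times, multiplied by $r$, converge jointly to independent standard exponential variables. This proves b). ∎

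### 4.4. The long-run rate: Proof of Theorem 2.3.c

It remains to show that rare cascades of clicks do not affect the rate. In this subsection, membership in $\mathcal G$ refers to the state seen from the fittest class.

Suppose first that $M^\circ\le\varepsilon^{-3}$, and let $j=\lceil2\varepsilon^{-3}\rceil$. By Markov's inequality and Lemma 4.2.a, the probability of more than $j$ clicks within time $(j+1)D$ tends to $0$. By Lemma 4.3, the set $\mathcal G\supset G(\eta_0)$ is therefore reached within this time with probability at least $1/2$.

Since $M(X(t))-\theta t$ is a supermartingale, $M^\circ$ has mean $O(\varepsilon^{-8})$ at the end of such an attempt. Alternating attempts with Lemma 4.2.c shows that, from any state,
$$\mathbf E[\text{time to reach }\mathcal G]\le M^\circ(0)+C\varepsilon^{-8}. \tag{4.3}$$

Now let $z\in\mathcal G$, and let $S_1$ be the first time $t\ge\tau$ at which the state is in $\mathcal G$. Outside $\mathcal B$ we have $S_1=\tau$ and $K^\star(S_1)=1$. By (4.2) and Lemma 4.2.a, $\mathbf P_z(\mathcal B)\le e^{-c/\varepsilon}$. By Lemma 4.2.c, part a) and Jensen's inequality, $\mathbf E_zM(X(\tau))^2\le C\varepsilon^{-4}$.

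The Cauchy–Schwarz inequality and (4.3) now give $\mathbf E_z[M(X(\tau))+S_1-\tau;\mathcal B]\to0$. Since $K^\star\le M(X)$, the supermartingale property gives $\mathbf E_z[K^\star(S_1);\mathcal B]\to0$ as well. Thus, uniformly over $z\in\mathcal G$,
$$\mathbf E_zK^\star(S_1)\to1,\qquad r\,\mathbf E_zS_1\to1. \tag{4.4}$$

Iterate this construction to obtain times $S_n$. In the following bounds we let $n\to\infty$ first, and $o(1)$ refers to $\varepsilon\to0$. Each cycle lasts at least until its first click, and these waiting times have uniformly exponential tails. The strong law for martingale differences gives $\liminf S_n/n\ge(1-o(1))/r$ almost surely. By Fatou's lemma and (4.4),
$$\mathfrak r\,\frac{1-o(1)}r\le\mathbf E\liminf_n\frac{K^\star(S_n)}n\le1+o(1),$$
where $\mathfrak r=\mathfrak r_N/s_N$. Conversely, $K^\star(S_n)\ge n$ gives
$$\frac1{\mathfrak r}\le\mathbf E\liminf_n\frac{S_n}n\le\frac{1+o(1)}r.$$
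Hence $\mathfrak r_N\sim s_Nr=1/e_N$. ∎
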